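\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\mS{\mathbb{S}}
\def\mT{\mathbb{T}}
\def\mE{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\CU{{\cal U}}
\def\ga{\mathfrak{a}}
\def\gp{\mathfrak{p}}
\def\GL{{\rm GL}}
\def\Inn{{\rm Inn}}
\def\Aut{{\rm Aut}}
\def\sign{{\rm sign}}
\def\Det{{\rm det}}

\begin{document}

\title{The groups of units and automorphisms of the algebra of
one-sided inverses of a polynomial algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mS_n$ be the algebra of one-sided inverses of a polynomial
algebra in $n$ variables over a field $K$, and let $G_n$ be its
automorphism group. A short proof is given of Bavula's theorem
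describing the groups $\mS_n^*$ and $G_n$ and their generators. It
consists of row reduction, the substitution $x_l=y_l=1$ and one
dimension count. It uses no Fredholm operators, no change of the
ground field and no induction on $n$. The equality
$G_n=S_n\ltimes\mT^n\ltimes\Inn(\mS_n)$, which the original proof
quotes, is proved as well. As an application,
$$G_n/[G_n,G_n]\simeq\begin{cases}
K^*\times K^*&\text{if } n=1,\\
\Z/2\Z\times K^*\times\Z/2\Z&\text{if } n\geq 2.
\end{cases}$$
For $n\leq 2$ this is Bavula's formula. For $n>2$ it corrects that
formula, which lacks the last factor.
\end{abstract}

\section{Introduction}

In this paper, $K$ is a field of any characteristic,
$\N=\{0,1,\ldots\}$ and $P_n=K[x_1,\ldots,x_n]$. The letters $I,J$
denote subsets of $[n]=\{1,\ldots,n\}$, and $CI=[n]\setminus I$. We
write $R^*$ for the group of units of a ring $R$, $\omega_u$ for the
inner automorphism $a\mapsto uau^{-1}$, and $[u,v]=uvu^{-1}v^{-1}$.

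\medskip

{\it Definition}, \cite{alg}. The {\em algebra of one-sided inverses}
of $P_n$ is
$$\mS_n=\bigotimes_{i=1}^nK\langle x_i,y_i\mid y_ix_i=1\rangle .$$

The group $G_n=\Aut_{K-{\rm alg}}(\mS_n)$ has three evident subgroups:
the symmetric group $S_n$, which permutes the tensor factors; the
torus $\mT^n$ of the maps $t_\lambda:x_i\mapsto\lambda_ix_i$,
$y_i\mapsto\lambda_i^{-1}y_i$, where $\lambda\in K^{*n}$; and the
group $\Inn(\mS_n)$ of inner automorphisms. Gerritzen \cite{Ger}
determined $G_1$. Bavula proved that the three subgroups generate
$G_n$ \cite{I}. He then described $\mS_n^*$ and $G_n$ explicitly, for
$n=2$ in \cite{two} and for all $n$ in \cite{II}. The sequel \cite{K1}
quotes this description, and we know of no other proof of it.
References to statements in \cite{II} are to its arXiv version.

\medskip

{\bf The groups $\mS_n^*$ and $G_n$ and their generators}. The
following objects come from \cite{II}. Let $\mS_I$ be the product of
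the tensor factors indexed by $I$. For $\alpha,\beta\in\N^I$,
$a\in\mS_{CI}$ and $i,j\in J$, put
$$e_I=\prod_{l\in I}(1-x_ly_l),\qquad
E_{\alpha\beta}(I)=x^\alpha e_Iy^\beta,\qquad \mu_I(a)=1+(a-1)e_I,$$
$$\theta_{ij}(J)=\mu_{J\setminus i}(y_i)\,\mu_{J\setminus j}(x_j).$$
Let $\gp_I$ be the ideal generated by $e_I$, let
$\ga_{n,s}=\sum_{|I|=s}\gp_I$, and let $\CU_s=(1+\ga_{n,s})^*$ be the
group of units congruent to $1$ modulo $\ga_{n,s}$. Thus
$$\mS_n^*=\CU_0\supseteq\CU_1\supseteq\cdots\supseteq\CU_{n+1}=\{1\}.$$
Let $\mE_I$ be the group generated by the $\mu_I(\lambda)$,
$\lambda\in K^*$, and the {\em elementary matrices}
$1+aE_{\alpha\beta}(I)$, where $a\in\mS_{CI}$ and $\alpha\neq\beta$.
(In \cite{II} it is written $U_I(K)\ltimes E_\infty(\mS_{CI})$.)
Finally, consider the product sets
$$\mE_{n,s}=\prod_{|I|=s}\mE_I,\qquad
\Theta'_{n,s}=\prod_{|J|=s+1}\ \prod_{j\in J\setminus\max J}
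\langle\theta_{\max J,j}(J)\rangle ,$$
with the factors in any fixed order. The main result of \cite{II}
(Theorems 4.2, 4.5 and 4.6 there) is contained in the following
statements, which we prove.

\begin{itemize}
\item (Theorem \ref{units}) {\em $\mS_n^*=K^*\times\CU_1$, and
$\CU_s=\Theta'_{n,s}\mE_{n,s}\cdots\Theta'_{n,n-1}\mE_{n,n-1}$ for
$1\leq s\leq n-1$.} Generators for these groups are listed in Theorem
\ref{unitgen}.
\item (Theorems \ref{aut} and \ref{autgen}) {\em
$G_n=S_n\ltimes\mT^n\ltimes\Inn(\mS_n)$ and $\Inn(\mS_n)\simeq\CU_1$.
The transpositions, the maps $t_{(\lambda,1,\ldots,1)}$ and the
$\omega_u$ for the following units $u$ generate $G_n$:
\begin{enumerate}
\item $\theta_{s1}([s])$, where $2\leq s\leq n$;
\item $1+aE_{0\alpha}([s])$ and $1+aE_{\alpha0}([s])$, where
$a\in\{x_n,y_n\}$ and $1\leq s<n$;
\item $\mu_{[s]}(\lambda)$, $1+E_{0\alpha}([s])$ and
$1+E_{\alpha0}([s])$, where $1\leq s\leq n$.
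\end{enumerate}
Here $\lambda\in K^*$ and $0\neq\alpha\in\N^s$.}
\end{itemize}
The list in \cite{II} also has the higher powers of $x_n$ and $y_n$ in
item 2. They are not needed.

\medskip

{\bf The structure and the idea of the proof}. As in \cite{II}, a unit
$u\in\CU_s$ gives a family of matrices over Laurent polynomial
algebras, and their determinants are monomials. The difficulty is to
show that certain sums $k_J$ of the exponents of these monomials
vanish \cite[Theorem 2.5]{II}. For $s=n-1$, this occupies Section 3 of
\cite{II}. There, index homomorphisms are built from non-unique
decompositions of $u$ and shown to be well defined, operators of index
zero are perturbed to bijections, and these bijections are shown to be
units of $\mS_n$. The other cases are reached by a double induction,
passing to the ground fields $K(x_i)$.

Two observations replace all of this. First, $u$ can be row reduced
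{\em before} anything is known about the numbers $k_J$. Second, the
substitution $x_l=y_l=1$ for $l\notin J$ is an algebra homomorphism,
and it turns the reduced unit into a single shift by $k_J$ steps plus
a finite matrix. If $k_J<0$, such a map sends a finite dimensional
space into a proper subspace of itself, which a unit cannot do. The
argument is the same for all $n$ and $s$ (Proposition \ref{step}). Its
case $s=0$ is the equality $\mS_n^*=K^*\times\CU_1$, which \cite{II}
imports from the theory of Jacobian algebras. The dimension count is
the linear version of a familiar fact: the translation lengths of an
element of a Houghton group \cite{Hou} add up to zero (see \cite{BS}
for related groups in higher dimensions).

The proof of Theorem \ref{aut} follows the outline of \cite{I}: an
automorphism permutes the height one primes and is conjugation by a
linear map $\varphi$ of $P_n$. In place of the membership criteria of
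\cite{I}, we write $\varphi$ down as an element of $\mS_n$, see
(\ref{phi}).

No result about $\mS_n$ is assumed. We quote two classical facts about
the group $\GL_\infty(R)=\bigcup_d\GL_d(R)$ and its subgroup
$E_\infty(R)$ generated by the elementary matrices. The second is used
in \cite{II} too.
\begin{itemize}
\item[(W)] (Whitehead's lemma, \cite[Lemma 3.1]{Mil}) {\em For every
ring $R$, the commutant of $\GL_\infty(R)$ is $E_\infty(R)$.}
\item[(BHS)] (Bass, Heller and Swan, \cite{BHS}) {\em If
$L=K[x_1^{\pm1},\ldots,x_m^{\pm1}]$, $m\geq0$, then every matrix of
determinant $1$ in $\GL_\infty(L)$ belongs to $E_\infty(L)$.}
\end{itemize}

{\bf The commutant and the Jacobian homomorphisms}. In
\cite[Theorem 5.4]{II} the generators are used to compute
$G_n/[G_n,G_n]$. We recover that result for $n=1,2$. For $n>2$, the
answer $\Z/2\Z\times K^*$ stated there is incorrect, as is the
resulting uniqueness of the Jacobian homomorphism.
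\begin{itemize}
\item (Theorem \ref{ab}) {\em $G_1/[G_1,G_1]\simeq K^*\times K^*$, and
$G_n/[G_n,G_n]\simeq\Z/2\Z\times K^*\times\Z/2\Z$ for all $n\geq2$.}
\end{itemize}

\section{The algebra $\mS_n$, its ideals and some of its units}

This section contains the elementary facts that we need. They are
known \cite{alg,II}, and the proofs are included for completeness.

\medskip

{\bf The module $P_n$}. The algebra $\mS_1$ acts on $K[x]$: $x$ acts
by multiplication, $y$ sends $x^{r+1}$ to $x^r$, and $y$ kills $1$.
The idempotent $e=1-xy$ satisfies $ye=ex=0$. So the ideal $F$ that it
generates is spanned by the elements $x^iey^j=x^iy^j-x^{i+1}y^{j+1}$,
and these act as the matrix units. Together with $1,x^k,y^k$
($k\geq1$) they span $\mS_1$. The latter elements act as distinct
infinite diagonals, so all these operators are linearly independent.
Hence the action is faithful and $\mS_1=F\oplus W$, where the span $W$
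of $1,x^k,y^k$ maps bijectively onto $\mS_1/F=K[x^{\pm1}]$.

Taking tensor products, we see that $\mS_n$ acts faithfully on $P_n$,
and we treat its elements as linear maps. Let $F_I$, $W_I$, $L_I$ be
the tensor products of the copies of $F$, $W$, $K[x^{\pm1}]$ indexed
by $I$. Then $F_I$ is the algebra of $\N^I\times\N^I$ matrices with
finitely many nonzero entries, the $E_{\alpha\beta}(I)$ are its matrix
units, and
\begin{equation}\label{dec}
\gp_I=F_I\otimes\mS_{CI},\qquad
\ga_{n,s}=\bigoplus_{|I|\geq s}F_I\otimes W_{CI}.
\end{equation}
In particular, $(1+\gp_I)^*\simeq\GL_\infty(\mS_{CI})$ for
$I\neq\emptyset$. We write $\gp_i$ for $\gp_{\{i\}}$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The module $P_n$ is simple, and $\mS_n$ is a prime algebra with
centre $K$.
\item The minimal nonzero prime ideals of $\mS_n$ are
$\gp_1,\ldots,\gp_n$. The centre of $\mS_n/\gp_i$ is $K[x_i^{\pm1}]$.
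\end{enumerate}
\end{lemma}

{\it Proof}. 1. The algebra $\mS_n$ contains all the matrix units of
$P_n$. So $P_n$ is simple, central elements are scalars, and every
nonzero ideal contains $F_{[n]}=F_{[n]}^2\neq0$.

2. The algebra $\mS_n/\gp_i$ is a Laurent polynomial ring over
$\mS_{n-1}$, so it is prime with centre $K[x_i^{\pm1}]$. A nonzero
prime ideal contains $F_{[n]}=\gp_1\cdots\gp_n$, hence some $\gp_i$.
The $\gp_i$ are pairwise incomparable. $\Box$

\medskip

{\bf Three identities}. For distinct $\alpha,\beta,\gamma\in\N^I$ and
$a,b\in\mS_{CI}$, we have the usual relation
\begin{equation}\label{st}
[1+aE_{\alpha\beta}(I),1+bE_{\beta\gamma}(I)]=1+abE_{\alpha\gamma}(I).
\end{equation}

The maps $\mu_I$ are multiplicative. So the elements
$X_j=\mu_{J\setminus j}(x_j)$ and $Y_j=\mu_{J\setminus j}(y_j)$
satisfy $Y_jX_j=1$, while $X_jY_j=1-e_J$ does not depend on $j\in J$.
Therefore $Y_i(X_jY_j)X_k=Y_i(X_iY_i)X_k=Y_iX_k$, that is,
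\begin{equation}\label{th}
\theta_{ij}(J)\theta_{jk}(J)=\theta_{ik}(J),\qquad\theta_{ii}(J)=1
\qquad(i,j,k\in J).
\end{equation}
In particular, $\theta_{ij}(J)$ is a unit, and it lies in
$\CU_{|J|-1}$.

Let $I\neq\emptyset$ and $j\notin I$, and write $x,y,e$ for
$x_j,y_j,e_{\{j\}}$. The standard dilation of the shift,
$w=\left(\begin{smallmatrix}x&e\\0&y\end{smallmatrix}\right)$, has
inverse $\left(\begin{smallmatrix}y&0\\e&x\end{smallmatrix}\right)$,
and $w\,{\rm diag}(\lambda^{-1},1)\,w^{-1}=
{\rm diag}(\lambda^{-1}xy+e,1)$ for $\lambda\in K^*$. Regard $w$ as an
element of $(1+\gp_I)^*$, by placing it in the rows and columns $0$
and $\alpha$ of the identity matrix, for some $\alpha\neq0$. Then
\begin{equation}\label{mu}
[\mu_I(\lambda),w]=\mu_I(xy+\lambda e)=\mu_{I\cup j}(\lambda).
\end{equation}

\section{The groups $(1+\ga_{n,s})^*$ and their generators}

In this section, the description of $\mS_n^*$ is deduced from
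Proposition \ref{step}. We begin with the dimension count.

\begin{lemma}\label{count}
Let $m\in J$, $k\geq1$ and $f\in F_J$. Then
$b=\mu_{J\setminus m}(y_m^k)+f$ is not a unit of $\mS_J$.
\end{lemma}

{\it Proof}. On $K[x_j\mid j\in J]$, the map
$\mu_{J\setminus m}(y_m^k)$ sends $x_m^r$ to $x_m^{r-k}$ (to $0$ if
$r<k$) and fixes the other monomials. Choose $N$ larger than the
degrees of all polynomials in the image of $f$. Then $b$ preserves the
finite dimensional space $V$ of polynomials of degree at most $N$, and
no element of $bV$ involves $x_m^N$. So $b$ has a nonzero kernel.
$\Box$

\medskip

{\bf The determinants}. Fix $s$ with $0\leq s\leq n$. For $|I|=s$, let
$\rho_I:\mS_n\to\mS_I\otimes L_{CI}$ be the quotient map which sends
$y_l$ to $x_l^{-1}$ for $l\notin I$. It maps the summand of
$\ga_{n,s}$ indexed by $I$ in (\ref{dec}) bijectively onto
$F_I\otimes L_{CI}$, and it kills the other summands. Hence
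\begin{equation}\label{ker}
\ga_{n,s+1}=\{a\in\ga_{n,s}\mid\rho_I(a)=0\text{ whenever }|I|=s\}.
\end{equation}
Moreover, $\rho_I$ maps $\CU_s$ to
$(1+F_I\otimes L_{CI})^*\simeq\GL_\infty(L_{CI})$, or to
$\GL_1(L_{[n]})$ if $s=0$. For $u\in\CU_s$, the determinant
$\Det_I(u)=\det\rho_I(u)$ is a unit of $L_{CI}$, that is, a nonzero
scalar times a Laurent monomial. For $|J|=s+1$ and $j\in J$, define
homomorphisms $\CU_s\to\Z$ by
$$d_{J,j}(u)=\text{the exponent of $x_j$ in }\Det_{J\setminus j}(u),
\qquad k_J(u)=\sum_{j\in J}d_{J,j}(u).$$
For distinct $i,j\in J$, the definition of $\theta_{ij}(J)$ gives
\begin{equation}\label{dth}
\Det_I(\theta_{ij}(J))=\begin{cases}
x_j&\text{if }I=J\setminus j,\\
x_i^{-1}&\text{if }I=J\setminus i,\\
1&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{step}
Let $0\leq s\leq n$. Then $k_J=0$ whenever $|J|=s+1$, and
$\CU_s=\Theta'_{n,s}\mE_{n,s}\,\CU_{s+1}$.
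\end{proposition}

{\it Proof}. {\em Row reduction}. Let $u\in\CU_s$. Let
$\theta\in\Theta'_{n,s}$ be the product in which
$\theta_{\max J,j}(J)$ has exponent $d_{J,j}(u)$. By (\ref{dth}),
$d_{J,j}(\theta^{-1}u)$ is $0$ for $j\neq\max J$ and is $k_J(u)$ for
$j=\max J$. In other words, with $\max\emptyset=0$,
$$\Det_I(\theta^{-1}u)=\lambda_Iz_I,\quad\text{where}\quad
\lambda_I\in K^*,\quad z_I=\prod_{l>\max I}x_l^{k_{I\cup l}(u)}.$$
By (BHS), the matrix $\rho_I(\theta^{-1}u)\mu_I(z_I)^{-1}$ is
$\mu_I(\lambda_I)$ times a product of elementary matrices (for $s=0$
it is just the scalar $\lambda_I$). Elementary matrices lift along the
surjection $\mS_{CI}\to L_{CI}$, so this matrix is $\rho_I(g_I)$ for
some $g_I\in\mE_I$. Put $g=\prod_Ig_I\in\mE_{n,s}$ and
$v=g^{-1}\theta^{-1}u$. Since $\rho_I(g)=\rho_I(g_I)$, we have
$\rho_I(v)=\mu_I(z_I)$ for all $I$. By (\ref{ker}),
\begin{equation}\label{nf}
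v\equiv1+\sum_{|I|=s}(z_I-1)e_I\pmod{\ga_{n,s+1}},
\end{equation}
where a negative power $x_l^{-k}$ in $z_I$ is now read as $y_l^k$.

{\em Substitution}. Fix $J$ with $|J|=s+1$, and let $m=\max J$. Let
$\pi:\mS_n\to\mS_J$ be the homomorphism which fixes $\mS_J$ and sends
$x_l$ and $y_l$ to $1$ for $l\notin J$. It kills $e_I$ unless
$I\subseteq J$, so $\pi(\ga_{n,s+1})\subseteq F_J$. Also $\pi(z_I)=1$
if $m\in I$. So only the term $I=J\setminus m$ of the sum in
(\ref{nf}) can survive, and
$$\pi(v)\in\mu_{J\setminus m}\bigl(x_m^{k_J(u)}\bigr)+F_J.$$
As $\pi(v)$ is a unit, Lemma \ref{count} gives $k_J(u)\geq0$. This
holds for every $u\in\CU_s$, and $k_J(u^{-1})=-k_J(u)$, so $k_J=0$.
Hence all $z_I=1$, and (\ref{nf}) says that $v\in\CU_{s+1}$. Thus
$u=\theta gv$ has the required form. The opposite inclusion is clear.
$\Box$

\begin{theorem}\label{units}
\begin{enumerate}
\item $\mS_n^*=K^*\times\CU_1$ and $\CU_n=\mE_{[n]}$.
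\item $\CU_s=\Theta'_{n,s}\mE_{n,s}\Theta'_{n,s+1}\mE_{n,s+1}\cdots
\Theta'_{n,n-1}\mE_{n,n-1}$ for $1\leq s\leq n-1$. This remains true
if each factor $\mE_I$ is replaced by $(1+\gp_I)^*$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. These are the cases $s=0$ and $s=n$ of Proposition
\ref{step}, since $\Theta'_{n,0}=\Theta'_{n,n}=\{1\}$,
$\mE_{n,0}=K^*$ and $K^*\cap\CU_1=\{1\}$.

2. Proposition \ref{step} gives the formula with an extra factor
$\CU_n$ on the right. This factor is absorbed by the preceding group
$\mE_I$, where $|I|=n-1$. Indeed, by (\ref{st}) and (\ref{mu}), the
generators of $\CU_n=\mE_{[n]}$ are commutators in
$(1+\gp_I)^*\simeq\GL_\infty(\mS_1)$, so they lie in $\mE_I$ by (W).
The last assertion holds because
$\mE_I\subseteq(1+\gp_I)^*\subseteq\CU_s$ for $|I|\geq s$. $\Box$

\begin{theorem}\label{unitgen}
For $1\leq s\leq n$, the following elements generate $\CU_s$:
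\begin{enumerate}
\item $\theta_{\max J,j}(J)$, where $|J|>s$ and
$j\in J\setminus\max J$;
\item $\mu_I(\lambda)$, $1+aE_{0\alpha}(I)$ and $1+aE_{\alpha0}(I)$,
where $|I|\geq s$, $\lambda\in K^*$, $0\neq\alpha\in\N^I$ and
$a\in\{1\}\cup\{x_i,y_i\mid i\notin I\}$.
\end{enumerate}
The elements for $s=1$, together with $K^*$, generate $\mS_n^*$.
\end{theorem}

{\it Proof}. By Theorem \ref{units}, it suffices to show that, for a
fixed $I$, the group $H$ generated by the elements in item 2 is
$\mE_I$. Let $A$ be the set of $a\in\mS_{CI}$ such that
$1+aE_{\alpha\beta}(I)\in H$ for all $\alpha\neq\beta$. It is an
additive group, and it is closed under multiplication by (\ref{st}).
Conjugating by $\mu_I(\lambda)^{\pm1}$, we find that $H$ contains
$1+\lambda E_{0\alpha}(I)$ and $1+\lambda E_{\alpha0}(I)$. Now
(\ref{st}) with $\beta=0$ and $b=1$ shows that $A$ contains $K$ and
all $x_i,y_i$ with $i\notin I$. So $A=\mS_{CI}$. $\Box$

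\section{The group $G_n$ and its generators}

In this section, the description of $G_n$ is reduced to that of
$\CU_1$.

\begin{theorem}\label{aut}
$G_n=S_n\ltimes\mT^n\ltimes\Inn(\mS_n)$, and $u\mapsto\omega_u$ is an
isomorphism $\CU_1\to\Inn(\mS_n)$.
\end{theorem}

{\it Proof}. The second assertion follows from Theorem \ref{units}.(1)
and Lemma \ref{basic}.(1). On the commutative algebra
$\mS_n/\ga_{n,1}=L_{[n]}$, the group $S_n\ltimes\mT^n$ acts faithfully
and the normal subgroup $\Inn(\mS_n)$ acts trivially. So these two
groups meet trivially, and it remains to show that they generate
$G_n$.

Let $\sigma\in G_n$. By Lemma \ref{basic}.(2), after multiplying
$\sigma$ by a permutation we may assume that $\sigma(\gp_i)=\gp_i$ for
all $i$. Then $\sigma$ induces an automorphism of the centre
$K[x_i^{\pm1}]$ of $\mS_n/\gp_i$. So, after multiplying by an element
of $\mT^n$, we may assume that
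$$\sigma(x_i)\equiv\xi_i\pmod{\gp_i},\qquad\xi_i\in\{x_i,y_i\},\qquad
i=1,\ldots,n.$$
We show that $\sigma$ is now inner.

Choose $p\in P_n$ with $\sigma(e_{[n]})p\neq0$. The map
$a\mapsto\sigma(a)p$ is a nonzero homomorphism from the module
$\mS_ne_{[n]}\simeq P_n$ to the module $P_n$ twisted by $\sigma$. Both
modules are simple, so we obtain a linear bijection $\varphi$ of $P_n$
with $\varphi a=\sigma(a)\varphi$ for all $a\in\mS_n$.

Every $a\in\gp_i$ satisfies $ax_i^N=0$ for large $N$. Choose $N$ such
that $(x_i-\sigma^{-1}(\xi_i))x_i^N=0$ for all $i$. Multiplying by
$\varphi$ on the left gives $\varphi x_i^{N+1}=\xi_i\varphi x_i^N$,
that is,
\begin{equation}\label{rec}
\varphi(x_ix^\beta)=\xi_i\,\varphi(x^\beta)\quad
\text{whenever }\beta_i\geq N.
\end{equation}
If $\xi_i=y_i$, then $\varphi(x_i^{N+k})=y_i^k\varphi(x_i^N)=0$ for
large $k$, which is impossible. So $\xi_i=x_i$ for all $i$. It follows
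that
\begin{equation}\label{phi}
\varphi=\sum_{\alpha\in\{0,\ldots,N\}^n}\varphi(x^\alpha)\,
e_{\{i\,\mid\,\alpha_i<N\}}\,y^\alpha\ \in\mS_n,
\end{equation}
where the polynomials $\varphi(x^\alpha)$ are regarded as elements of
$\mS_n$. Indeed, a monomial $x^\beta$ is killed by every term except
the one with $\alpha_i=\min(\beta_i,N)$ for all $i$. That term sends
it to $\varphi(x^\alpha)x^{\beta-\alpha}$, which equals
$\varphi(x^\beta)$ by (\ref{rec}).

Since also $\sigma^{-1}(x_i)\equiv x_i\pmod{\gp_i}$, the same argument
applied to $\sigma^{-1}$ and $\varphi^{-1}$ gives
$\varphi^{-1}\in\mS_n$. Hence $\sigma=\omega_\varphi$ is inner. $\Box$

\begin{theorem}\label{autgen}
The transpositions, the maps $t_{(\lambda,1,\ldots,1)}$ and the
$\omega_u$ for the units $u$ in items 1--3 of the Introduction
generate $G_n$.
\end{theorem}

{\it Proof}. The first two families generate $S_n\ltimes\mT^n$. We
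have $\tau\omega_u\tau^{-1}=\omega_{\tau(u)}$ for $\tau\in S_n$, and
each generator of $\CU_1$ in Theorem \ref{unitgen} is obtained from
one of the listed units by permuting the indices. Now apply Theorem
\ref{aut}. $\Box$

\section{The commutant of $G_n$ and the Jacobian homomorphisms}

In this section, the generators are used to compute $G_n/[G_n,G_n]$.
By Theorem \ref{aut}, each element of $G_n$ is uniquely of the form
$\tau t_\lambda\omega_u$ with $\tau\in S_n$, $t_\lambda\in\mT^n$ and
$u\in\CU_1$.

\medskip

{\bf The character $\varepsilon$}. For $u\in\CU_1$ and $i\neq j$, let
$d_{ij}(u)$ be the exponent of $x_j$ in $\Det_{\{i\}}(u)$. Define a
homomorphism
$$\varepsilon:\CU_1\to\{\pm1\},\qquad
\varepsilon(u)=\prod_{i<j}(-1)^{d_{ij}(u)}.$$
By Proposition \ref{step}, $d_{ij}+d_{ji}=k_{\{i,j\}}=0$. So each
factor depends only on the unordered pair $\{i,j\}$. Since
$d_{\tau(i)\tau(j)}(\tau(u))=d_{ij}(u)$, we get
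$\varepsilon(\tau(u))=\varepsilon(u)$ for $\tau\in S_n$. An element of
$\mT^n$ changes the matrix $\rho_{\{i\}}(u)$ by rescaling the
variables and conjugating by a diagonal matrix, so it preserves every
$d_{ij}$. Thus $\varepsilon$ is invariant under $S_n\ltimes\mT^n$. For
$n\geq2$, put $\vartheta=\theta_{12}(\{1,2\})$. By (\ref{dth}),
$\varepsilon(\vartheta)=-1$.

\begin{theorem}\label{ab}
The following map $\Phi$ is an epimorphism with kernel $[G_n,G_n]$:
\begin{enumerate}
\item for $n=1$, $\ \Phi:G_1\to K^*\times K^*$,
$\ t_\lambda\omega_u\mapsto(\lambda,\det u)$;
\item for $n\geq2$, $\ \Phi:G_n\to\{\pm1\}\times K^*\times\{\pm1\}$,
$\ \tau t_\lambda\omega_u\mapsto
(\sign(\tau),\lambda_1\cdots\lambda_n,\varepsilon(u))$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. The torus acts on $\CU_1=\GL_\infty(K)$ by conjugation
by diagonal matrices, so $\Phi$ is a homomorphism. It is onto an
abelian group. Its kernel is generated by elementary matrices, which
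are commutators by (\ref{st}).

2. The map $\Phi$ is a homomorphism by the invariance of
$\varepsilon$. It maps the elements
\begin{equation}\label{reps}
(12)^a\,t_{(\lambda,1,\ldots,1)}\,\omega_\vartheta^b\qquad
(a,b\in\{0,1\},\ \lambda\in K^*)
\end{equation}
bijectively onto its abelian target. So it suffices to show that they
represent all the classes in $G_n/[G_n,G_n]$. All transpositions are
conjugate, and so are the $n$ coordinate subgroups of $\mT^n$. Hence
the elements (\ref{reps}) with $b=0$ represent the image of
$S_n\ltimes\mT^n$.

Let $\overline u$ be the class of $\omega_u$, so that
$\overline{\sigma(u)}=\overline u$ for $\sigma\in G_n$. We go through
the generators of $\CU_1$. The elementary matrices and the
$\mu_I(\lambda)$ with $|I|\geq2$ have trivial class, by (\ref{st}) and
(\ref{mu}). So does $\mu_{\{i\}}(\lambda)$, because rescaling $x_j$ by
$\lambda$, where $j\neq i$, sends $\theta_{ij}(\{i,j\})$ to
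$\theta_{ij}(\{i,j\})\mu_{\{i\}}(\lambda)$. Finally, the
$\theta_{ij}(J)$ with $i\neq j$ and $|J|=r$ form one $S_n$-orbit, so
they have a common class $c_r$. By (\ref{th}), $c_2^2=1$, and
$c_r^2=c_r$ for $r\geq3$. So the image of $\CU_1$ is
$\{1,\overline\vartheta\}$, as required. $\Box$

\medskip

{\it Remark}. For $n>2$, the proof of \cite[Theorem 5.4]{II} places
all the $\omega_{\theta_{ij}(J)}$ in the commutant by an identity that
needs three distinct elements of $J$. It does not apply when $|J|=2$,
and $\varepsilon(\vartheta)=-1$ shows that the conclusion fails there.
In characteristic zero, the group $\Z/2\Z\times K^*$ stated in
\cite{II} is not even abstractly isomorphic to $G_n/[G_n,G_n]$: the
equation $g^2=1$ has four solutions in the former and eight in the
latter.

\medskip

Following \cite{II}, call a homomorphism $G_n\to K^*$ a {\em Jacobian
homomorphism} if it sends each $\tau t_\lambda$ to
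$\sign(\tau)\lambda_1\cdots\lambda_n$. The next statement corrects the
count in \cite[Theorem 5.6]{II}.

\begin{corollary}
Let ${\rm char}(K)\neq2$. For every $n\geq2$, there are exactly two
Jacobian homomorphisms, namely $\tau t_\lambda\omega_u\mapsto
\sign(\tau)\lambda_1\cdots\lambda_n\,\varepsilon(u)^b$ with $b=0,1$.
For $n=1$, they are the maps
$t_\lambda\omega_u\mapsto\lambda\,\chi(\det u)$, where $\chi$ is any
endomorphism of the group $K^*$.
\end{corollary}

{\it Proof}. A homomorphism $G_n\to K^*$ factors through $\Phi$. The
Jacobian condition prescribes it on every factor of the target of
$\Phi$ except the last, where it is arbitrary. $\Box$

\end{document}
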